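# A short proof of slow decay for Gibbs measures with heavy tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roberto proved that strongly mixing lattice systems with heavy-tailed spins relax to equilibrium at a polynomial or stretched exponential rate. We give a short proof from three elementary estimates on a single quantity: the change in a function when one spin is averaged out. The proof needs no induction on scales and no second derivatives of the potentials. It also removes the $\varepsilon$ from Roberto's polynomial exponent.

## 1. Setting and result

Let $U:\mathbb R\to(0,\infty)$ be convex and let $V=\varphi\circ U$, where either

- **(P)** $\varphi(s)=(1+\alpha)\log s$ with $\alpha>0$, or
- **(S)** $\varphi(s)=s^p$ with $0<p<1$.

For $\sigma\in\mathbb R^{\mathbb Z^d}$ and finite $\Lambda\subset\mathbb Z^d$, put
$$
H_\Lambda(\sigma)=\sum_{x\in\Lambda}V(\sigma_x)+\sum_{\substack{\{x,y\}\cap\Lambda\ne\emptyset\\ 0<|x-y|\le r}}W_{xy}(\sigma_x,\sigma_y).
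$$
Let $\mu_\Lambda^\tau$ be the probability measure proportional to $e^{-H_\Lambda}d\sigma_\Lambda$, with the spins outside $\Lambda$ frozen to $\tau$. We assume the following.

**(H1)** $V$ is $C^1$ and $Z=\int e^{-V}<\infty$. The $W_{xy}$ are $C^1$, and they and their first derivatives are uniformly bounded.

**(H2)** There is a unique infinite-volume Gibbs measure $\mu$, and strong mixing holds. That is, there are $D,m>0$ such that
$$
|\operatorname{Cov}_{\mu_\Lambda^\tau}(f,g)|\le D\,|\Delta_f|\,|\Delta_g|\,\|f\|_\infty\|g\|_\infty\, e^{-m\operatorname{dist}(\Delta_f,\Delta_g)}
$$
for all $\Lambda,\tau$ and all bounded $f,g$ depending only on the spins in $\Delta_f,\Delta_g\subset\Lambda$ respectively.

This includes the setting of Roberto [R]. There the pair terms come from $T^{-1}W(\sigma_x-\sigma_y)$, with $W$, $W'$ and $W''$ bounded. (Each pair is counted in the same way in every volume, as the DLR equations used in [R] require.)

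Write $\partial_x=\partial/\partial\sigma_x$. Let $P_t^{\Lambda,\tau}$ be the Markov semigroup generated by
$$
L=\sum_{x\in\Lambda}\big(\partial_x^2-\partial_xH_\Lambda\,\partial_x\big).
$$
Here $L$ is the self-adjoint operator of the Dirichlet form $\sum_{x\in\Lambda}\mu_\Lambda^\tau(|\partial_xg|^2)$ on the Sobolev space $H^1(\mu^\tau_\Lambda)$.

In [R], the infinite-volume semigroup $P_t$ is the limit of $P_t^{\Lambda,\tau}$ as $\Lambda\uparrow\mathbb Z^d$, the limit being the same for all $\tau$. Set $P_t^\Lambda f(\sigma)=P_t^{\Lambda,\sigma}f(\sigma)$. Taking $\tau=\sigma$ and using dominated convergence gives
$$
P_t^\Lambda f\longrightarrow P_tf\quad\text{in }L^2(\mu). \tag{1}
$$
We use nothing else about $P_t$, and we take (1) as its definition. The limit exists under our hypotheses (see the final remark).

Write $\operatorname{Osc}f=\sup f-\inf f$.

**Theorem.** *Assume (H1) and (H2). There are $C,c>0$ such that, for every bounded measurable $f$ depending only on the spins in a finite set $\Delta$, and every $t\ge0$,*
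$$
\operatorname{Var}_\mu(P_tf)\le C\,|\Delta|\,(\operatorname{Osc}f)^2\times
\begin{cases}(1+t)^{d-\alpha/2}&\text{in case (P)},\\[2pt] \exp\big(-c\,t^{p/(2-p)}\big)&\text{in case (S)}.\end{cases}
$$
*The same bound holds for $\operatorname{Var}_{\mu_\Lambda^\tau}(P_t^{\Lambda,\tau}f)$, for all finite $\Lambda\supset\Delta$ and all $\tau$.*

Throughout, constants depend only on $U,\varphi,d,r,D,m$ and the bounds in (H1). The values of $C$ and $c$ may change from line to line.

### Previous results

Bobkov and Zegarlinski [BZ] proved stretched exponential decay for $V=|u|^p$, with a smaller exponent. The best results I know of are the two main theorems of [R, Section 4]. For $|\Delta|\le\ell^d$, they bound $\operatorname{Var}_\mu(P_tf)$ by $\big(\|f-\mu f\|_\infty+\sum_x\|\partial_xf\|_\infty\big)^2$ times
$$
C_{\varepsilon,\ell}\,t^{d(1+\varepsilon)-\alpha/2}\quad\text{in case (P)},\qquad C_\ell\, e^{-c_\ell t^{p/(2-p)}}\quad\text{in case (S)}.
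$$
Both follow from the Theorem, since $\operatorname{Osc}f\le2\|f-\mu f\|_\infty$.

Two conventions are implicit in [R]. The constants must depend on $U$, as one sees by dilating $U$ when $W=0$. Also, when the power of $t$ is positive, the first bound must be read for $t\ge1$, where it is trivial.

### What is new

I know of no proof of these theorems other than Roberto's. He proves a weak Poincaré inequality for large cubes by a recursion over scales. The recursion uses a geometric lemma on overlapping rectangles and the quasi-factorisation of the variance, both from [BCC]. He then deduces decay in cubes, and compares the finite and infinite dynamics through iterated sup-norm gradient bounds.

The proof below uses none of these steps. Let $Q_xg$ be $g$ minus its average over $\sigma_x$ under the *non-interacting* law $Z^{-1}e^{-V}$. We show three things:

1. The variance of $g$ is at most $C\sum_x\|Q_xg\|_2^2$.
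2. For $g=P_t^{\Lambda,\tau}f$, only $O(t^d)$ terms of this sum matter.
3. Each term obeys a one-dimensional weak Poincaré inequality.

Together these give one differential inequality for the variance, which yields both cases.

The recursion over scales is replaced by a single absorption argument in step 1. The gradient bounds are replaced by one energy estimate in step 2, which works because $Q_x$ commutes with the non-interacting generator. In particular $V''$ never appears. A gradient bound has to deal with $V''$, which the hypotheses do not control; that term is omitted in Section 6 of the arXiv version of [R].

The result is also slightly stronger. There is no $\varepsilon$, no smoothness of $f$ is needed, and no bound on $W''$ is needed. I do not prove the rate $t^{-\alpha/2}$ conjectured in [R].

**Credits.** All three estimates are proved in full below, but they draw on known ideas.

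- Inequalities like Lemma 1 are classical under strong mixing [SZ, LY, BCC]. We use martingale increments, as in Lu and Yau [LY], and compare them through two-spin correlations, as in Peyre [P, §4.2]. We close the estimate by maximising over all conditionings. Recent short proofs by the Bochner method (see [LL, Theorem 1]) assume a Dobrushin-type smallness condition, which is not assumed here.
- Exponentially weighted energy estimates, as in Lemma 2, go back to Gaffney and Davies. See [JLQY] for their use in particle systems.
- Lemma 3 is known [CGGR]. The passage from weak Poincaré inequalities to decay is due to Röckner and Wang [RW].

## 2. Three estimates

Fix $\Lambda$ and $\tau$, and write $\pi=\mu_\Lambda^\tau$. Sites $x,y$ range over $\Lambda$. The norm $\|\cdot\|$ and the inner product $\langle\cdot,\cdot\rangle$ are those of $L^2(\pi)$.

For $S\subset\Lambda$, let $E_S$ be conditional expectation given the spins outside $S$, so that $E_Sg(\sigma)=\mu_S^\sigma(g)$. Let $\nu(du)=Z^{-1}e^{-V(u)}du$, let $\nu_x$ denote integration of $\sigma_x$ against $\nu$, and put
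$$
Q_x=I-\nu_x .
$$
The interaction is bounded, so the conditional law of $\sigma_x$ given all other spins is comparable to $\nu$:
$$
C^{-1}\nu_xh\le E_xh\le C\,\nu_xh\qquad(h\ge0). \tag{2}
$$
In particular $\|\nu_xg\|\le C\|g\|$.

### The variance is controlled by single sites

**Lemma 1.** *For every $g\in L^2(\pi)$, we have $\operatorname{Var}_\pi g\le C\sum_x\|Q_xg\|^2$.*

*Proof.* **Two distant spins.** Let $x,y\in A\subset\Lambda$ with $|x-y|>r$. Condition on the spins outside $A$, and let $F=F(\sigma_x)$ and $G=G(\sigma_y)$ be square integrable. Since $G$ does not depend on $\sigma_x$ and $E_xF$ does not depend on $\sigma_y$, the conditional covariance satisfies
$$
\operatorname{Cov}_A(F,G)=\operatorname{Cov}_A(E_xF,G)=\operatorname{Cov}_A(E_xF,E_yG).
$$
The function $E_xF$ depends only on spins within distance $r$ of $x$. By (2), $|E_xF|\le C\nu(|F|)\le C^2E_A|F|$. The corresponding statements hold for $E_yG$. Hence (H2) gives
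$$
|\operatorname{Cov}_A(F,G)|\le C_0\,e^{-m|x-y|}\,E_A|F|\;E_A|G|. \tag{3}
$$
Fix a constant $n\ge r$ so large that $\rho(z)=C_0e^{-m|z|}\mathbf 1_{\{|z|>n\}}$ satisfies $\sum_{z\in\mathbb Z^d}\rho(z)\le\frac12$.

**Comparing increments.** For $x\notin S$, put $\delta_x^S=E_Sg-E_{S\cup x}g$. We claim that if $x,y\notin S$ and $|x-y|>n$, then
$$
\|\delta_x^{S\cup y}\|\le\|\delta_x^S\|+\rho(x-y)\,\|\delta_y^{S\cup x}\|. \tag{4}
$$
Let $A=S\cup\{x,y\}$, $F=\delta_x^{S\cup y}$ and $G=\delta_y^{S\cup x}$. Given the spins outside $A$, $F$ is a centred function of $\sigma_x$ and $G$ is a centred function of $\sigma_y$. Integrating (3) and using Cauchy–Schwarz gives $\langle F,G\rangle\le\rho(x-y)\|F\|\|G\|$.

The orthogonal projection $E_{S\cup y}$ maps $\delta_x^S+G=E_Sg-E_Ag$ to $F$. Therefore
$$
\|F\|^2=\langle F,\delta_x^S+G\rangle\le\|F\|\big(\|\delta_x^S\|+\rho(x-y)\|G\|\big),
$$
which proves (4).

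**Absorption.** Let
$$
M_x=\max_{S\subset\Lambda\setminus x}\|\delta_x^S\|,\qquad B_x=\{y\in\Lambda:|y-x|\le n\}.
$$
If $S\subset B_x\setminus x$, the orthogonal projection $E_S-E_{S\cup x}$ annihilates every function that does not depend on the spins in $B_x$. So in this case
$$
\|\delta_x^S\|\le\Big\|g-\Big(\prod_{y\in B_x}\nu_y\Big)g\Big\|\le C\sum_{y\in B_x}\|Q_yg\|,
$$
by telescoping the product and using that each $\nu_y$ is bounded.

For general $S$, start from $S\cap B_x$ and add the other sites of $S$ one at a time, applying (4) each time. This gives
$$
M_x\le C\sum_{y\in B_x}\|Q_yg\|+\sum_y\rho(x-y)M_y .
$$
Take $\ell^2(\Lambda)$ norms. By Young's convolution inequality, the last term contributes at most $\frac12\|M\|_{\ell^2}$. Hence $\sum_xM_x^2\le C\sum_x\|Q_xg\|^2$.

Finally, enumerate $\Lambda=\{x_1,\dots,x_N\}$. Then $g-\pi g=\sum_k\delta_{x_k}^{\{x_1,\dots,x_{k-1}\}}$ is an orthogonal sum, so $\operatorname{Var}_\pi g\le\sum_xM_x^2$. ∎

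### Distant sites are negligible

**Lemma 2.** *There is a constant $\kappa\ge 0$ with the following property. If $0\le f\le1$ depends only on the spins in $\Delta\subset\Lambda$, $\Delta\neq\emptyset$, then $f_t=P_t^{\Lambda,\tau}f$ satisfies*
$$
\sum_xe^{\operatorname{dist}(x,\Delta)}\|Q_xf_t\|^2\le|\Delta|\,e^{\kappa t}\qquad(t\ge0).
$$

*Proof.* Write $\pi=e^{-\Phi}\nu^{\otimes\Lambda}$. Then $|\partial_y\Phi|\le C$, and $\partial_y\Phi$ depends only on spins within distance $r$ of $y$. We have
$$
L=L_0-\sum_y\partial_y\Phi\,\partial_y,
$$
where $L_0$ is the generator without interaction. The two operators have the same domain, because $\Phi$ is bounded and multiplication by $e^{\pm\Phi}$ preserves $H^1$.

The semigroup $e^{tL_0}$ is a tensor product of one-spin Markov semigroups, each preserving $\nu$. So $\nu_x$ preserves the common domain and commutes with $L_0$. For $g$ in this domain, therefore,
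$$
Q_xLg-LQ_xg=\sum_y\Big[\nu_x(\partial_y\Phi\,\partial_yg)-\partial_y\Phi\;\partial_y\nu_xg\Big].
$$
Here $\partial_x\nu_xg=0$, and $\partial_y\nu_xg=\nu_x\partial_yg$ for $y\ne x$. The terms with $|y-x|>r$ thus vanish, and each remaining term has norm at most $C\|\partial_yg\|$.

For $t>0$, the function $f_t$ lies in the domain of $L$. Put $a_x=\|Q_xf_t\|$ and $b_x=\|\partial_xf_t\|$. Since $\partial_xQ_xf_t=\partial_xf_t$,
$$
\langle Q_xf_t,LQ_xf_t\rangle=-\sum_y\|\partial_yQ_xf_t\|^2\le-b_x^2 .
$$
It follows that
$$
\frac12\frac d{dt}a_x^2=\langle Q_xf_t,Q_xLf_t\rangle\le-b_x^2+Ca_x\sum_{y:\,|y-x|\le r}b_y .
$$
Let $w_x=e^{\operatorname{dist}(x,\Delta)}$, $X=\sum_xw_xa_x^2$ and $Y=\sum_xw_xb_x^2$. Since $w_x\le e^rw_y$ when $|x-y|\le r$, Cauchy–Schwarz gives
$$
\tfrac12X'\le-Y+C\sqrt{XY}\le\tfrac14C^2X .
$$
Moreover $X(0)\le|\Delta|$, because $|Q_xf|\le1$ for all $x$ and $Q_xf=0$ for $x\notin\Delta$. Gronwall's lemma finishes the proof. ∎

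### One spin

In case (P), set $p=0$ and $\theta(R)=R^{-\alpha}$. In case (S), set $\theta(R)=e^{-R^p/2}$.

**Lemma 3.** *If $g\in H^1(\pi)$, $0\le g\le1$ and $R\ge1$, then*
$$
\|Q_xg\|^2\le CR^{2-2p}\|\partial_xg\|^2+C\theta(R).
$$

*Proof.* By (2), it suffices to freeze the other spins and prove
$$
\operatorname{Var}_\nu h\le CR^{2-2p}\int h'^2\,d\nu+C\theta(R)
$$
for locally absolutely continuous $h:\mathbb R\to[0,1]$.

Since $Z<\infty$, the convex function $U$ tends to infinity at both ends. Translate so that its minimum is at $0$. By convexity and positivity, $U(u)\ge c|u|$ for all $u$. We use $\operatorname{Var}_\nu h\le\int(h-h(0))^2d\nu$ and split the integral in two.

The set $\{U>R\}$ contributes at most
$$
\nu(U>R)\le\frac1Z\int e^{-\varphi(\max(R,\,c|u|))}du=\frac2{cZ}\Big(Re^{-\varphi(R)}+\int_R^\infty e^{-\varphi}\Big)\le C\theta(R).
$$

Now suppose $0\le s\le u$ and $U(u)\le R$. Concavity of $\varphi$ and convexity of $U$ give
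$$
V(u)-V(s)\ge\varphi'(R)\big(U(u)-U(s)\big)\ge\varphi'(R)\big(U(u-s)-U(0)\big)\ge\lambda(u-s)-\varphi'(1)U(0),
$$
where $\lambda=c\varphi'(R)$ is a constant multiple of $R^{p-1}$. Hence
$$
|h(u)-h(0)|\,e^{-V(u)/2}\le C\int_0^ue^{-\lambda(u-s)/2}\,|h'(s)|\,e^{-V(s)/2}\,ds .
$$
By Young's convolution inequality, the set $\{u\ge0:U(u)\le R\}$ contributes at most $C\lambda^{-2}\int h'^2d\nu$. The same argument applies to $u\le0$. ∎

## 3. Proof of the Theorem

We may assume that $f$ is nonconstant, and normalise it so that $\inf f=0$ and $\sup f=1$. Fix $\Lambda\supset\Delta$ and $\tau$, and let $v(t)=\operatorname{Var}_\pi f_t$. Then $0\le f_t\le1$ and $v\le1$, so only large $t$ matter. Also
$$
v'(t)=-2\sum_x\|\partial_xf_t\|^2 .
$$

Let $t\ge1$. Apply Lemma 1 to $f_t$ and split the sum at distance $(\kappa+1)t$ from $\Delta$. By Lemma 2, the sites beyond this distance contribute at most $|\Delta|e^{-t}$ to the sum. There are at most $C|\Delta|t^d$ other sites, and we apply Lemma 3 to each. Thus there is a constant $K>0$ such that
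$$
v(t)+KR^{2-2p}\,v'(t)\le C|\Delta|\big(t^d\theta(R)+e^{-t}\big)\qquad\text{for all }t,R\ge1. \tag{5}
$$

**Case (P).** For $t\ge t_0=\max(1,\alpha K)$, take $R^2=t/(\alpha K)$ in (5). This gives
$$
(t^\alpha v)'=\alpha t^{\alpha-1}\Big(v+\frac t\alpha v'\Big)\le C|\Delta|\,t^{d+\alpha/2-1}.
$$
Integrating from $t_0$ yields $v(t)\le C|\Delta|\,t^{d-\alpha/2}$.

**Case (S).** Fix $t\ge2$ and take $R=t^{1/(2-p)}$. Apply Gronwall's lemma to (5) on $[t/2,t]$, with this fixed $R$:
$$
v(t)\le\exp\Big(-\frac t{2KR^{2-2p}}\Big)+C|\Delta|\big(t^de^{-R^p/2}+e^{-t/2}\big).
$$
Since $t/R^{2-2p}=R^p=t^{p/(2-p)}$, we get $v(t)\le C|\Delta|\exp(-ct^{p/(2-p)})$.

This proves the finite-volume bounds, uniformly in $\Lambda$ and $\tau$.

**Infinite volume.** Condition $\mu$ on the spins outside $\Lambda$. Since $P_t^{\Lambda,\tau}$ preserves $\mu_\Lambda^\tau$, the law of total variance gives
$$
\operatorname{Var}_\mu(P_t^\Lambda f)=\int\operatorname{Var}_{\mu_\Lambda^\tau}(P_t^{\Lambda,\tau}f)\,\mu(d\tau)+\operatorname{Var}_\mu\big(\mu(f\mid\sigma_{\Lambda^c})\big).
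$$
The first term on the right obeys the bound just proved. A unique Gibbs measure is trivial on the tail $\sigma$-field [G, Theorem 7.7]. So the second term tends to $0$ as $\Lambda\uparrow\mathbb Z^d$, by backward martingale convergence. By (1), the left side tends to $\operatorname{Var}_\mu(P_tf)$. ∎

**Remark (existence of $P_t$).** The limit (1) needs no further regularity. On $L^2(\mu)$, $P_t^\Lambda$ is the semigroup of the closed form $\sum_{x\in\Lambda}\mu(|\partial_xg|^2)$. These forms increase with $\Lambda$. Their supremum is finite on bounded Lipschitz local functions, which are dense. For increasing nonnegative closed forms with densely defined supremum, the generators converge in the strong resolvent sense [S], and so the semigroups converge strongly.
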